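# CURRENT-DENSITY FUNCTIONAL THEORY OF LINEAR RESPONSE IN QUANTAL FLUIDS: A PROOF OF THE LOCAL VISCO-ELASTIC APPROXIMATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vignale and Kohn proposed that a weakly inhomogeneous fluid responds at finite frequency through the local visco-elastic kernels of the homogeneous fluid. Tosi, Chiofalo, Minguzzi and Nifosì extended this proposal to Bose superfluids by means of an isothermal two-fluid model. We prove the local law from the many-body dynamics, for bosons or fermions with smooth short-range repulsions of any strength and at any temperature. Locality holds with an error bound and with no assumption on the phase of the system. When the local equilibrium phase is unique, be it normal or superfluid, the equation for the current closes on two kernels and needs neither a superfluid density nor an isothermal assumption. We also obtain an adiabatic bound on the bulk kernel and correct the two-phonon spectra for a potential of finite range.

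## 1. Introduction

Local density approximations allow one to calculate the behaviour of an inhomogeneous quantal fluid from that of the homogeneous one. For time-dependent linear response the standard approximation beyond the adiabatic one is that of Vignale and Kohn [2], which amounts to a Navier-Stokes equation with frequency-dependent viscosities [3]. Its extension to Bose superfluids [1, 4] was built from symmetry requirements and the memory function formalism. That extension assumes isothermal conditions, adopts a local definition of the superfluid density and involves five visco-elastic coefficients.

Later work has provided a Kohn-Sham scheme for superfluids [5], a geometric derivation of the local approximation in a co-moving frame [6], and sum rules and Kubo formulae for the homogeneous viscosities [7, 8]. The derivations of the local approximation are formal gradient expansions. They presuppose that the stress response has short range and that it approaches that of the homogeneous fluid. Neither property is evident in a gapless system with long-range order, least of all when the sample contains a phase boundary. The static local density approximation has been proved [9], but we know of no corresponding theorem for the dynamic one.

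In § 2 we state such a theorem, and in § 3 we prove it. It covers the Gaussian potential used in [1]. In § 4 we derive two properties of the kernels.

## 2. Weakly Inhomogeneous Fluid of Bosons or Fermions

We set $\hbar=m=k_B=1$ and consider spinless bosons or fermions in a periodic cube of side $L=1/\varepsilon$, with the Fock-space Hamiltonian

$$H=\sum_m\left[\tfrac12p_m^2+V(\varepsilon\mathbf r_m)-\mu\right]+\tfrac12\sum_{m\ne m'}v(\mathbf s),\qquad \mathbf s=\mathbf r_m-\mathbf r_{m'} . \tag{1}$$

Pair terms are summed over periodic images. The potential $V(\mathbf X)$ is smooth and periodic in $\mathbf X=\varepsilon\mathbf r$, and its amplitude is arbitrary. The interaction is a radial Schwartz function with $v\ge0$ and $v(0)>0$. Brackets denote averages in the Gibbs state $\rho$ at temperature $T\geq0$. At $T=0$, $\rho$ is the normalized ground-state projector.

Fix a smooth radial function $\theta\geq0$ of compact support and unit integral. The densities of particles and of momentum flux are $\hat n(\mathbf x)=\sum_m\theta_m$, with $\theta_m=\theta(\mathbf r_m-\mathbf x)$, and

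$$\pi_{ij}(\mathbf x)=\tfrac12\sum_m(p_{mi}\theta_mp_{mj}+p_{mj}\theta_mp_{mi})-\tfrac12\sum_{m\ne m'}\theta_m\,s_i\partial_jv(\mathbf s). \tag{2}$$

Let $\pi'_{ijkl}U_{kl}$ be the first-order change of $\pi_{ij}$ under the strain $p_i\to p_i-U_{il}p_l$, $s_l\to s_l+s_kU_{kl}$ at fixed $\theta_m$. With $\Pi_{ij}=\int\pi_{ij}\,d\mathbf x$, we define $n^\varepsilon=\langle\hat n\rangle$, $P^\varepsilon_{ij}=\langle\pi_{ij}\rangle$ and

$$G^\varepsilon_{ijkl}(\mathbf x,t)=P^\varepsilon_{ij}(\mathbf x)\delta_{kl}-\langle\pi'_{ijkl}(\mathbf x)\rangle-i\int_0^t\langle[\Pi_{ij}(t'),\pi_{kl}(\mathbf x)]\rangle\,dt' . \tag{3}$$

For $V=0$ this is the Kubo stress relaxation function (see *e.g.* [8]).

The system is driven by $\mathbf p\to\mathbf p+\mathbf a(\varepsilon\mathbf r,t)$. The field $\mathbf a$ is smooth, vanishes for $t\le0$ and is bounded together with its space derivatives. A scalar drive is gauge-equivalent to a longitudinal $\mathbf a$. Let $\delta\mathbf j$ be the induced current in linear response, $n_{eq}$ the exact equilibrium density and $\boldsymbol\xi=\int_0^t\mathbf a\,dt'$. For a smooth periodic test field $\mathbf w$ put

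$$J(t)=\varepsilon^3\int\mathbf w(\varepsilon\mathbf r)\cdot[\delta\mathbf j(\mathbf r,t)-n_{eq}(\mathbf r)\mathbf a(\varepsilon\mathbf r,t)]\,d\mathbf r . \tag{4}$$

Derivatives of slowly varying fields refer to $\mathbf X$ unless otherwise indicated.

We must also specify what is meant by the homogeneous fluid. Take $V=0$ and Dirichlet cubes of side $\ell\to\infty$ and of any orientation. Consider states whose grand potential exceeds the minimum by $o(\ell^3)$. A *homogeneous equilibrium state* at $(T,\mu)$ is a limit point of their space averages, evaluated on bounded, local, number-conserving observables. We speak of a *single phase* if there is only one such state. This is the usual condition of no phase coexistence. It is compatible with Bose condensation, since these observables do not see the global phase of the condensate.

**Theorem 1.** *For all $T\ge0$ and $\mu$,*

$$\begin{aligned}\varepsilon^{-2}\dot J(t)=\int d\mathbf X\Big\{&-n^\varepsilon\,\boldsymbol\xi\cdot\nabla(\mathbf w\cdot\nabla V)+P^\varepsilon_{ij}\nabla\cdot(\boldsymbol\xi\,\partial_iw_j)\\&-\partial_iw_j\int_0^tG^\varepsilon_{ijkl}(t-t')\,\partial_ka_l(t')\,dt'\Big\}+O\big(\varepsilon(1+t)^{10}\big),\end{aligned} \tag{5}$$

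*with the coefficients taken at $\mathbf x=\mathbf X/\varepsilon$. They are bounded uniformly in $\varepsilon$ and $\mathbf x$, and polynomially in $t$. If they are averaged over a cube of side $\varepsilon^{-1/2}$ around $\mathbf X/\varepsilon$, every limit point as $\varepsilon\to0$ consists of the density, pressure tensor and relaxation function of a homogeneous equilibrium state at $(T,\mu-V(\mathbf X))$.*

The relaxation function of such a limit state is constructed in §§ 3.3 and 3.5.

**Theorem 2.** *In a single phase, the function (3) for $V=0$ has a thermodynamic limit of the form*

$$G_{ijkl}(t)=G_b(t)\,\delta_{ij}\delta_{kl}+G_s(t)\left(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\right). \tag{6}$$

*Suppose that $(T,\mu-V(\mathbf X))$ is a single phase for almost every $\mathbf X$, and let $n$ and $G$ be the homogeneous values at that point. Then, as distributions in $\mathbf X$,*

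$$\partial_t(\delta\mathbf j-n_{eq}\mathbf a)=\varepsilon^2\left[\nabla V\,\nabla\cdot(n\boldsymbol\xi)-\nabla(n\boldsymbol\xi\cdot\nabla V)+\nabla\cdot\Sigma\right]+o(\varepsilon^2), \tag{7}$$

*where $\Sigma_{ij}(t)=\int_0^tG_{ijkl}(t-t')\partial_ka_l(t')\,dt'$. This holds at each $t$, and also after Fourier-Laplace transformation at each $\omega$ with $\mathrm{Im}\,\omega>0$.*

The connection with generalized hydrodynamics is seen wherever $n(\mu)$ is smooth with $\partial n/\partial\mu=n^2K_T>0$. There $\nabla V=-\nabla n/n^2K_T$, and Eq. (7) becomes

$$-i\omega\,\delta\mathbf j=-i\omega\,n_{eq}\mathbf a-n\nabla_{\mathbf r}(\delta n/n^2K_T)+\nabla_{\mathbf r}\cdot\sigma+o(\varepsilon^2). \tag{8}$$

Here $\delta n=-\nabla_{\mathbf r}\cdot(n\boldsymbol\xi)$, and $\sigma$ is the Navier-Stokes stress for the leading-order velocity $\mathbf a$, with viscosities

$$\eta(\omega)=\int_0^\infty e^{i\omega t}G_s(t)\,dt,\qquad\zeta(\omega)=\int_0^\infty e^{i\omega t}\left[G_b(t)-K_T^{-1}\right]dt . \tag{9}$$

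Equation (8) should be compared with Eqs. (16) and (18) of [1]. We stress that:

(i) Only one velocity appears. The interdiffusion current and the superfluid density play no role at this order.

(ii) All thermal couplings are included in $\zeta(\omega)$.

(iii) Equation (7) requires no smoothness of the density profile. It holds across the edge of a condensate and across an interface where the density jumps.

## 3. Microscopic Derivation

We first bound the local particle number and momentum. This allows us to replace local densities by bounded operators and to apply the Lieb-Robinson estimate [10]. Equilibrium bounds have been used to control propagation in classical systems [11], truncations of the particle number for lattice bosons [12], and smeared fields for continuum fermions [13].

Constants $C$ never depend on $\varepsilon$ or on position, and are uniform for bounded $T$ and $\mu$.

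### 3.1. LOCAL BOUNDS ON PARTICLE NUMBER AND MOMENTUM

We regard $\rho^{1/2}$ as a vector in the space of Hilbert-Schmidt operators, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Observables act from the left, $\|\cdot\|_\infty$ is the operator norm, and $\mathcal L\Phi=[H,\Phi]$. In the energy basis one sees that $e^{-\mathcal L/2T}Z\rho^{1/2}=\rho^{1/2}Z$. This identity and the inequality $y\ge-Te^{-y/T}$ give

$$(Z\rho^{1/2},(\mathcal L+E)Z\rho^{1/2})\ge-Te^{-E/T}\|\rho^{1/2}Z\|^2\qquad(E\geq0), \tag{10a}$$

$$\|\mathbf 1(\mathcal L\le-E)Z\rho^{1/2}\|\le e^{-E/2T}\|\rho^{1/2}Z\|\qquad(E>0). \tag{10b}$$

At $T=0$ both hold with zero on the RHS. Equation (10a) is a form of the energy-entropy inequality [14].

Let $\Omega\ge1$. Call $Y$ *admissible* if $\|Y\|_\infty\le1$ and $Y$ only connects levels differing in energy by at most $\Omega$. Then $Y(t)$ is admissible, and so is $[H,Y]/\Omega$ by Bernstein's inequality.

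Take a ball $b$ of diameter less than 1, so small that $v\ge v_0>0$ for any two points in it. Let $0\leq\chi\le1$ be smooth, supported in $b$ and equal to 1 near its centre. Put $M=\sum_m\chi^2(\mathbf r_m)$ and $\Phi=Y\rho^{1/2}$, and let $\psi$ be the field operator. We shall show that

$$m_k\equiv\sup\|(M+1)^k\Phi\|\le C_k\Omega^k,\qquad d_k\equiv\sup\|\chi\psi\Phi\|_{H^k}\le C_k\Omega^{k+1}. \tag{11}$$

The suprema run over admissible $Y$ and translates of $\chi$. The Sobolev norm is defined by $\|\chi\psi\Phi\|^2_{H^k}=\sum_{\mathbf p}(1+p^2)^k\|c_{\mathbf p}\Phi\|^2$, where $c_{\mathbf p}$ are the Fourier coefficients of $\chi\psi$ on a unit cube containing $b$.

At fixed $L$ these quantities are finite and the manipulations below are legitimate. Indeed $H^k\Phi$ is Hilbert-Schmidt for all $k$, and powers of $H$ control powers of the particle number $N$ and of the kinetic energy, because $v$ is smooth and superstable. Note also that the number of particles in any unit ball is at most a fixed finite sum of translates of $M$. This applies in particular to the number $N_b$ in $b$.

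With $W(\mathbf r)=\sum_mv(\mathbf r-\mathbf r_m)$, the equation of motion of the field reads

$$\mathcal L\psi(\mathbf r)\Psi=\psi(\mathbf r)\mathcal L\Psi-\left[-\tfrac12\nabla_{\mathbf r}^2+V-\mu+W(\mathbf r)\right]\psi(\mathbf r)\Psi . \tag{12}$$

*Particle number.* Take $\Psi=M^k\Phi$. Apply Eq. (10a) with $Z=c_{\mathbf p}M^kY$ and $E=p^2/2$, and sum over $\mathbf p$. By Eq. (12) the kinetic terms cancel up to $\frac12\int|\nabla\chi|^2\|\psi\Psi\|^2$, so that

$$\int\chi^2(\psi\Psi,W\psi\Psi)\,d\mathbf r\le\mathrm{Re}(M\Psi,\mathcal L\Psi)+C(\Psi,N_b\Psi)+T\sum_{\mathbf p}e^{-p^2/2T}\|M^kc^\dagger_{\mathbf p}\rho^{1/2}\|^2 . \tag{13}$$

The LHS is at least $v_0(\Psi,(M^2-M)\Psi)$. The last two terms on the RHS are at most $Cm_{k+1/2}^2$, since $\|M^kc_{\mathbf p}^\dagger\rho^{1/2}\|\le\|(N_b+1)^{k+1/2}\rho^{1/2}\|$ and $Y=1$ is admissible. For the first term we have the identity

$$\mathrm{Re}(M\Psi,\mathcal L\Psi)=\mathrm{Re}(M^{k+1}\Phi,M^k\mathcal L\Phi)+\tfrac12\Big(\Phi,\sum_m\nabla_mM^{k+1}\cdot\nabla_mM^k\,\Phi\Big). \tag{14}$$

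As $\sum_m|\nabla_mM|^2\le CM$, this is at most $\Omega m_{k+1}m_k+Cm_k^2$. Using $m_{k+1/2}^2\le m_{k+1}m_k$ we obtain $m_{k+1}^2\le C\Omega m_{k+1}m_k$. Since $m_0=1$, the first bound in Eq. (11) follows.

*Momentum.* Equation (12) gives $(\mathcal L+p^2/2)c_{\mathbf p}\Phi=\Theta_{\mathbf p}$, where $\Theta_{\mathbf p}$ are the Fourier coefficients of

$$\Theta=\chi\psi\mathcal L\Phi-\nabla_{\mathbf r}\cdot(\nabla\chi\,\psi\Phi)+\tfrac12(\nabla^2\chi)\psi\Phi-\chi(V-\mu+W)\psi\Phi .$$

For $\mathbf p\ne0$ we split the spectrum of $\mathcal L$ at $-p^2/4$ and use Eq. (10b) on the lower part:

$$\|c_{\mathbf p}\Phi\|\le4p^{-2}\|\Theta_{\mathbf p}\|+Ce^{-p^2/8T}. \tag{15}$$

Hence $d_{k+1}\le C(1+d_0+\sup\|\Theta\|_{H^{k-1}})$. The terms of $\Theta$ without $W$ contribute at most $C\Omega d_k$.

On $b$, every derivative of $W$ is bounded by a multiple of $\mathcal N=1+\sum_m(1+|\mathbf r_m-\mathbf x|)^{-4}$, where $\mathbf x$ is the centre of $b$. The weight is summable, so $\|\mathcal N^j\Phi\|\le Cm_j$. The operator $\mathcal N$ acts on the remaining particles and commutes with $\mathbf p$, and Young's inequality gives
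$$\mathcal N(1+p^2)^{(k-1)/2}\le\mathcal N^{k+1}+(1+p^2)^{k/2}.$$
The $W$ term is therefore at most $C(m_{k+2}+d_k)$. Thus $d_{k+1}\le C(\Omega d_k+\Omega^{k+2})$ with $d_0\le m_{1/2}$, which completes the proof of Eq. (11).

### 3.2. BOUNDED APPROXIMANTS FOR LOCAL DENSITIES

A *local density at* $\mathbf x$ is a finite sum of terms

$$B=\int f(\mathbf r_1,\dots,\mathbf r_k)\,\psi^\dagger(\mathbf r_1)\cdots\psi^\dagger(\mathbf r_k)\,\partial^{\alpha_k}\psi(\mathbf r_k)\cdots\partial^{\alpha_1}\psi(\mathbf r_1), \tag{16}$$

where $f$ and all its derivatives decay faster than any power of $\sum_m|\mathbf r_m-\mathbf x|$, uniformly in $\varepsilon$ and $\mathbf x$. The class contains $\hat n$, $\pi$, $\pi'$ and the energy density. It is closed under commutation with $H$, which only adds derivatives, smooth bounded factors, or one more particle tied to the others by a derivative of $v$.

For each local density there is a $q$ such that, for all admissible $Y$,

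$$\|B\Phi\|\le C\Omega^q . \tag{17}$$

To see this, split $f$ by a smooth partition of unity into pieces supported where a product $\chi_1\cdots\chi_k$ of translates of $\chi$ equals 1. The sizes of the pieces are summable. Let $\mathcal N-1$ now count the particles within distance 2 of the corresponding balls. The creation operators cost a factor $C\mathcal N^{k/2}$, so that each piece is bounded by a Sobolev norm of $\mathcal N^{k/2}\chi_k\psi\cdots\chi_1\psi\,\Phi$.

Young's inequality bounds the product of powers of $\mathcal N,p_1,\dots,p_k$ by a sum of pure powers. In the term with a power of $p_m$, the other field operators give at most $\mathcal N^{(k-1)/2}$. A second use of Young's inequality leaves only the quantities in Eq. (11), and Eq. (17) follows.

We now truncate $B$ at a scale $1\le\kappa<L/2$. Let $\vartheta$ be a smooth radial cut-off, equal to 1 near the origin and to 0 beyond radius $1/2$. Let $\varphi_\kappa(\mathbf r)=\kappa^3\varphi(\kappa\mathbf r)\vartheta(\mathbf r)$, where $\varphi$ is a real radial Schwartz function with $\hat\varphi=1$ near the origin. In Eq. (16) make the replacement
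$$\psi(\mathbf r)\to\vartheta((\mathbf r-\mathbf x)/\kappa)\,(\varphi_\kappa*\psi)(\mathbf r),$$
and likewise for $\psi^\dagger$. Then multiply by $\mathbf 1(N_\kappa\le\kappa^4)$, where $N_\kappa$ counts the particles within distance $\kappa$ of $\mathbf x$.

The resulting operator $B^\kappa$ is supported in that ball, conserves the particle number, and is self-adjoint if $B$ is. For a fixed $\nu$ and every $s$,

$$\|B^\kappa\|_\infty\le C\kappa^\nu,\qquad\|(B-B^\kappa)\Phi\|\le C_s\kappa^{-s}\Omega^{q(s)} . \tag{18}$$

The first bound holds because each derivative costs $C\kappa$ and each pair $\psi^\dagger\psi$ costs $\kappa^4$. For the second, replace the fields one at a time. There are three errors:

(i) The spatial cut-off acts only where $f=O(\kappa^{-s})$.

(ii) The convolution moves supports by at most $1/2$ and obeys $|1-\hat\varphi_\kappa(\mathbf p)|\le C_s\kappa^{-s}(1+p)^s$.

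(iii) The projector leaves an error of at most $C\kappa^\nu\|N_\kappa^k(N_\kappa/\kappa^4)^j\Phi\|\le C\kappa^{\nu+3k-j}m_{k+j}$, for any $j$.

The first two are estimated as in the proof of Eq. (17), with a gain of $\kappa^{-s}$. The third is controlled by Eq. (11).

### 3.3. RANGE OF THE RESPONSE FUNCTIONS

Let $A$ and $B$ be self-adjoint local densities at $\mathbf x$ and $\mathbf y$. Smearing with $\theta$ as in Eq. (2), write
$$H-[V(\varepsilon\mathbf x)-\mu]N=\int h_{\mathbf z}\,d\mathbf z .$$
Choose $\nu$ large enough for $A$, $B$ and $h_{\mathbf z}$. For large $R\le L$ set $\kappa=R^\gamma$ with $\gamma=1/(2\nu+10)$, and define

$$H_R=\int_{|\mathbf z-\mathbf x|\le R}h^\kappa_{\mathbf z}\,d\mathbf z,\qquad A_R(t)=e^{itH_R}A^\kappa e^{-itH_R}.$$

We claim that for every $s$

$$|\langle A(t)B\rangle-\langle A_R(t)B^\kappa\rangle|\le C_sR^{-s}\qquad(|t|\le R^{1/2}). \tag{19}$$

Let $\Phi$ and $\Phi'$ come from admissible operators, and let $\Phi_\tau=e^{-i\tau\mathcal L}\Phi$. Duhamel's formula gives

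$$(\Phi',\{A^\kappa(t)-A_R(t)\}\Phi)=i\int_0^t(\Phi'_\tau,[H-H_R,A_R(t-\tau)]\Phi_\tau)\,d\tau . \tag{20}$$

Since $A_R$ commutes with $N$, we may put $\int h_{\mathbf z}d\mathbf z$ for $H$. Replace each $h_{\mathbf z}$ by its truncation at the scale $\kappa_{\mathbf z}=\max(R,|\mathbf z-\mathbf x|)^\gamma$. In each term of the commutator the difference acts directly on $\Phi_\tau$ or on $\Phi'_\tau$. By Eq. (18) the total error is at most $C_s|t|R^3\kappa^{\nu-s}\Omega^{q(s)}$ for large $s$.

After this replacement the terms with $|\mathbf z-\mathbf x|\le R$ cancel $H_R$, and those with $|\mathbf z-\mathbf x|>2R$ commute with $A_R$. For the rest we use the Lieb-Robinson bound [10]. Suppose that the terms of a Hamiltonian have norm at most $I$ and diameter at most $D$, and that each of them, as well as $O_1$, overlaps at most $z$ terms. Then for $O_1$ and $O_2$ at distance $d$

$$\|[O_1(t),O_2]\|_\infty\le2\|O_1\|_\infty\|O_2\|_\infty\sum_{j\ge d/D}\frac{(2zI|t|)^j}{j!} . \tag{21}$$

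This applies to number-conserving operators for either statistics. Grouping $H_R$ into unit cells, we have $I\le C\kappa^\nu$, $z\le C\kappa^3$, $D\le C\kappa$ and $d\geq R/2$. Thus $zI|t|D/d\le CR^{-\gamma}$, and the remaining terms are smaller than any power of $1/R$.

To apply this to $B\rho^{1/2}$, let $\hat g$ be smooth, supported in $[-1,1]$ and equal to 1 near 0. Put $Y=\Omega\int g(\Omega\tau)B^\kappa(\tau)\,d\tau$. This operator is $C\kappa^\nu$ times an admissible one, and $Y\rho^{1/2}=\hat g(\mathcal L/\Omega)B^\kappa\rho^{1/2}$. Hence for every $j$

$$\|(Y-B)\rho^{1/2}\|\le C\|(B^\kappa-B)\rho^{1/2}\|+C_j\Omega^{-j}\|\mathcal L^jB\rho^{1/2}\| .$$

The last norm is bounded by Eq. (17), since repeated commutators of $B$ with $H$ are local densities. Given $s$, choose $\Omega=\kappa^{1/q(s)}$ and then take $j$ large. In $\langle A(t)B\rangle$ we now replace in turn $A$ by $A^\kappa$, $B$ by $Y$, $A^\kappa(t)$ by $A_R(t)$, and $Y$ by $B^\kappa$. Each error is as high a power of $1/R$ as desired, which proves Eq. (19).

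Two consequences follow. First, take $R=|\mathbf x-\mathbf y|/3$ when this is large and exceeds $t^2$, so that $A_R(t)$ and $B^\kappa$ commute. Otherwise use Eq. (17). We get

$$|\langle[A(t),B]\rangle|\le C_s\left(1+\frac{|\mathbf x-\mathbf y|}{1+t^2}\right)^{-s}. \tag{22}$$

In particular $G^\varepsilon$ has the bounds stated in Theorem 1.

Second, in Eq. (3) restrict the integral defining $\Pi_{ij}$ to a ball of radius $R$ around $\mathbf x$, and apply Eqs. (18) and (19). At fixed $R$, the terms due to $V(\varepsilon\mathbf r)-V(\varepsilon\mathbf x)$ and to periodic images are $O(\varepsilon)$ in operator norm. Dropping them defines a bounded local operator $\hat G_R(\mathbf x,t)$ such that

$$\limsup_{\varepsilon\to0}\,\sup_{\mathbf x}|G^\varepsilon(\mathbf x,t)-\langle\hat G_R(\mathbf x,t)\rangle|\le C_sR^{-s}, \tag{23}$$

uniformly on bounded time intervals. These operators are translates of one another and do not depend on $\varepsilon$, $V$, $T$ or $\mu$. They transform as tensors under rotations, since all cut-offs are radial. By Eq. (18), $n^\varepsilon$ and $P^\varepsilon$ have approximants with the same properties.

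### 3.4. THE EQUATION OF MOTION FOR THE CURRENT

Let $D_{\mathbf w}=\frac12\sum_m[\mathbf w(\varepsilon\mathbf r_m)\cdot\mathbf p_m+\text{h.c.}]$ and $\phi_{\mathbf u}(t)=-i\langle[D_{\mathbf w}(t),D_{\mathbf u}]\rangle$. Time-reversal invariance gives $\phi_{\mathbf u}(0)=0$, so that the Kubo formula yields

$$\dot J(t)=\varepsilon^3\int_0^t\dot\phi_{\mathbf a(t')}(t-t')\,dt' . \tag{24}$$

We also have $\dot\phi_{\mathbf u}(0)=i\langle[D_{\mathbf u},\dot D_{\mathbf w}]\rangle$ and, by stationarity, $\ddot\phi_{\mathbf u}(t)=i\langle[\dot D_{\mathbf w}(t),\dot D_{\mathbf u}]\rangle$. Direct commutation gives

$$\begin{aligned}\dot D_{\mathbf w}={}&\varepsilon\sum_m\left[\tfrac12p_{mi}(\partial_iw_j+\partial_jw_i)p_{mj}-\mathbf w\cdot\nabla V-\tfrac14\varepsilon^2\nabla^2\nabla\cdot\mathbf w\right]\\&-\tfrac12\sum_{m\ne m'}[\mathbf w(\varepsilon\mathbf r_m)-\mathbf w(\varepsilon\mathbf r_m-\varepsilon\mathbf s)]\cdot\nabla v(\mathbf s).\end{aligned} \tag{25}$$

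Insert $1=\int\theta_m\,d\mathbf x$ and expand the slow fields about $\varepsilon\mathbf x$. The Taylor remainders grow polynomially in $\mathbf s$ and multiply derivatives of $v$, so they define a local density $B_{\mathbf x}$:

$$\dot D_{\mathbf w}=\varepsilon\int\left[\partial_iw_j\,\pi_{ij}-(\mathbf w\cdot\nabla V)\,\hat n+\varepsilon B_{\mathbf x}\right]d\mathbf x . \tag{26}$$

The operation $i[D_{\mathbf u},\cdot]$ differentiates functions of the positions along $\mathbf u$, and sends $p_i$ to $-\frac\varepsilon2(\partial_iu_l\,p_l+p_l\,\partial_iu_l)$. We apply it to Eq. (25), expand in the same way and bound the remainder by Eq. (17). This gives

$$\dot\phi_{\mathbf u}(0)=\varepsilon^2\int\left[-n^\varepsilon\,\mathbf u\cdot\nabla(\mathbf w\cdot\nabla V)+P^\varepsilon_{ij}\,\mathbf u\cdot\nabla\partial_iw_j+\partial_iw_j\,\partial_ku_l\langle\pi'_{ijkl}\rangle\right]d\mathbf x+O(\varepsilon^3L^3). \tag{27}$$

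Next insert Eq. (26) twice in $\ddot\phi_{\mathbf u}$. By Eq. (22), dropping the remainders costs $O(\varepsilon^3L^3(1+t)^8)$, and so does evaluating both slow factors at the same point. One of the two densities, at our choice, is then integrated over the whole box. Every term containing $\hat n$ vanishes, because $\int\hat n\,d\mathbf x=N$ commutes with all local densities. There remains

$$\ddot\phi_{\mathbf u}(t)=\varepsilon^2\int\partial_iw_j\,\partial_ku_l\;i\langle[\Pi_{ij}(t),\pi_{kl}(\mathbf x)]\rangle\,d\mathbf x+O\big(\varepsilon^3L^3(1+t)^8\big). \tag{28}$$

Integrating Eq. (28) in time and using Eqs. (27), (3) and (24) proves Eq. (5).

### 3.5. LOCAL EQUILIBRIUM

It remains to identify the coefficients. The state $\rho$ minimizes $\mathcal F(\Gamma)=\mathrm{Tr}\,H\Gamma-TS(\Gamma)$, where $S$ is the entropy. Fix $\mathbf X$ and take the cube of side $\ell=\varepsilon^{-1/2}$ centred at $\mathbf X/\varepsilon$. Choose functions $\chi_1$ and $\chi_2$ with bounded gradients and $\chi_1^2+\chi_2^2=1$. Let $\chi_1$ be supported in the cube and equal to 1 outside a boundary layer of unit width.

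The second quantization of the isometry $f\mapsto\chi_1f\oplus\chi_2f$ maps $\rho$ to a state on two copies of Fock space [15]. Its marginals $\rho_1$ and $\rho_2$ have the density matrices of $\rho$, multiplied by $\chi_1$ or $\chi_2$ in each argument. The entropy is subadditive, the omitted interaction terms are positive, and the kinetic localization error is $\frac12\int(|\nabla\chi_1|^2+|\nabla\chi_2|^2)n_{eq}$. With Eq. (11) we find

$$\mathcal F(\rho)\ge\mathcal F(\rho_1)+\mathcal F(\rho_2)-C\ell^2 . \tag{29}$$

Let $\Gamma$ be the homogeneous Gibbs state at chemical potential $\mu-V(\mathbf X)$ in the concentric Dirichlet cube of side $\ell-\ell^{1/2}$. The mean of $N^2$ is $O(\ell^6)$ in $\Gamma$ by superstability, and in $\rho_1$ by Eq. (11). The states $\Gamma$ and $\rho_2$ are separated by a corridor of diverging width, so that their mutual interaction is $o(\ell^3)$. Therefore

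$$\mathcal F(\rho)\le\mathcal F(\Gamma\otimes\rho_2)=\mathcal F(\Gamma)+\mathcal F(\rho_2)+o(\ell^3). \tag{30}$$

Equations (29) and (30) give $\mathcal F(\rho_1)\le\mathcal F(\Gamma)+o(\ell^3)$. Replacing $V(\varepsilon\mathbf r)$ by $V(\mathbf X)$ and omitting periodic images changes either side by $O(\varepsilon\ell^4)=o(\ell^3)$. The minimal grand potential per unit volume of a Dirichlet cube has a thermodynamic limit [16]. Hence $\rho_1$ minimizes the homogeneous grand potential up to $o(\ell^3)$.

Away from the boundary layer, $\rho_1$ agrees with $\rho$ inside the cube. Every limit point of the cube averages of $\rho$ is thus a homogeneous equilibrium state at $(T,\mu-V(\mathbf X))$. By Eq. (23) the expectation of $\hat G_R$ in that state converges as $R\to\infty$, and the limit defines its relaxation function. The same equation shows that the cube average of $G^\varepsilon$ tends to this limit. The argument applies equally to $n^\varepsilon$ and $P^\varepsilon$, and Theorem 1 is proved.

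In a single phase the limit state is unique. It is isotropic, because a rotated equilibrium state is again an equilibrium state. Thus $P_{ij}=P\delta_{ij}$, and $G_{ijkl}$, being isotropic and symmetric in $ij$, has the form (6). The case $V=0$ identifies $G$ with the thermodynamic limit of the Kubo function.

Replacing the coefficients in Eq. (5) by their cube averages costs $O(\varepsilon^{1/2})$ at fixed $t$, and we may pass to the limit by dominated convergence. Finally, $\langle\dot D_{\mathbf w}\rangle=0$ and Eq. (26) give $\nabla P=-n\nabla V$ as distributions. This eliminates $P$ and yields Eq. (7). The polynomial bounds in $t$ allow the limit to be taken under the Laplace integral, which completes the proof of Theorem 2.

## 4. Properties of the dynamic kernels

### 4.1. THE BULK KERNEL AT LOW FREQUENCY

Consider an open single-phase region with $T>0$, in which $P/T$ is a $C^2$ function of $(1/T,\mu/T)$ with nondegenerate Hessian. Let $K_S$ be the adiabatic compressibility. Almost everywhere in this region we have

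$$\zeta(i\lambda)\ge\frac{K_S^{-1}-K_T^{-1}}{\lambda}\qquad(\lambda>0). \tag{31}$$

Thus, unless the thermal expansion coefficient vanishes, the bulk kernel measured from the isothermal modulus diverges at low frequency. The thermal couplings neglected in [1] cannot be absorbed into a finite viscosity.

The proof uses Mazur's projection on conserved quantities [17]. Take $V=0$, volume $\mathcal V=L^3$ and partition function $\mathcal Z$. Let $\Pi=\Pi_{ii}/3$ and $P_L=\langle\Pi\rangle/\mathcal V=T\partial_{\mathcal V}\ln\mathcal Z$. Since $P_L\to P$, we also have $\mathcal V^{-1}\ln\mathcal Z\to P/T$. In terms of the Kubo covariance $(\cdot\,;\cdot)$, Eq. (3) reads

$$\tfrac19G^\varepsilon_{iikk}(t)=-\mathcal V\,\partial_{\mathcal V}P_L+\frac{(\Pi(t);\Pi)}{T\mathcal V}. \tag{32}$$

The first term tends to zero when averaged over $L_0\le L\le2L_0$ with weight $dL/L$ and $L_0\to\infty$.

Let $\partial_c$ be a derivative along a fixed direction in the $(1/T,\mu/T)$ plane. The operator $Z=-\partial_c(H/T)$ is conserved, so that

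$$\lambda\int_0^\infty e^{-\lambda t}(\Pi(t);\Pi)\,dt\ge2(\Pi;Z)-(Z;Z)=2\mathcal V\,\partial_cP_L-\partial_c^2\ln\mathcal Z .$$

We average over $L$ and take the limit as distributions in the thermodynamic parameters. This gives
$$T\lambda\int_0^\infty e^{-\lambda t}G_b(t)\,dt\ge2\partial_cP-\partial_c^2(P/T)$$
almost everywhere, first for a countable dense set of $(c,\lambda)$ and then for all by continuity. Choose the adiabatic direction $\partial_cn=Tn$, $\partial_ce=T(e+P)$, where $e$ is the energy density. The Gibbs-Duhem relation gives $\partial_c^2(P/T)=\partial_cP=T/K_S$, and Eq. (31) follows.

### 4.2. THE WEAKLY COUPLED BOSON SUPERFLUID

Equation (3) requires only the response to a uniform strain, which makes the kernels easy to evaluate at weak coupling. This subsection uses the Bogolubov approximation, whose error we do not bound. The theorems do not depend on it.

Put $e_k=k^2/2$, $g_k=nv_k$, $\omega_k^2=e_k(e_k+2g_k)$ and $\alpha_k=d\ln |v_k|/d\ln k$, and assume that $\omega_k$ increases with $k$. For a symmetric strain $U$ let $\hat U=U_{ij}k_ik_j/k^2$. At fixed particle number $\delta e_k=-2e_k\hat U$ and $\delta g_k=-g_k(\mathrm{tr}\,U+\alpha_k\hat U)$. After the Bogolubov transformation, the part of $\delta H$ that creates two phonons is $\sum_{\mathbf k}C_{\mathbf k}b^\dagger_{\mathbf k}b^\dagger_{-\mathbf k}$, with

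$$C_{\mathbf k}=\frac{e_k\delta g_k-g_k\delta e_k}{2\omega_k}=\frac{e_kg_k}{2\omega_k}\left[(2-\alpha_k)\hat U-\mathrm{tr}\,U\right]. \tag{33}$$

Let $U^0$ be the traceless part of $U$. For $\omega>0$, Eqs. (3) and (9) give

$$\mathrm{Re}\,\zeta\,(\mathrm{tr}\,U)^2+2\,\mathrm{Re}\,\eta\,|U^0|^2=\frac{2\pi}{\omega}\coth\frac{\omega}{4T}\int\frac{d^3k}{(2\pi)^3}\,C_{\mathbf k}^2\,\delta(\omega-2\omega_k).$$

The angular average of the squared bracket in Eq. (33) is $\frac19(1+\alpha_k)^2(\mathrm{tr}\,U)^2+\frac2{15}(2-\alpha_k)^2|U^0|^2$. With $2\omega_k=\omega$ and $\omega_k'=d\omega_k/dk$, the spectra are

$$\mathrm{Re}\,\eta=\left(1-\frac{\alpha_k}2\right)^2F,\qquad\mathrm{Re}\,\zeta=\frac5{12}(1+\alpha_k)^2F,\qquad F=\frac{n^2v_k^2k^6}{240\pi\,\omega_k^3\,\omega_k'}\coth\frac{\omega}{4T}. \tag{34}$$

For $\alpha_k=0$ these reduce to the contact-potential spectra of [18]. For a potential of finite range they replace Eq. (31) of [1], which gives both spectra the same form factor and hence the fixed ratio $12/5$.

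There are two checks on the form factors. The bulk spectrum vanishes for $\alpha_k=-1$, as scale invariance requires for an inverse-square potential. For $\alpha_k=-2$ one finds $\mathrm{Re}\,\eta/\mathrm{Re}(\zeta+4\eta/3)=16/23$, the Coulomb ratio quoted in [1]. For the Gaussian $v_k\propto\exp(-k^2/2k_0^2)$, the two-phonon bulk spectrum has a zero at $k=k_0$ while the shear spectrum does not.

## 5. Summary and concluding remarks

We have proved that the leading correction to the free acceleration of a weakly inhomogeneous quantal fluid is a local visco-elastic force, whose kernel is that of a homogeneous equilibrium state at the local chemical potential. This holds for either statistics, at any temperature and at any coupling strength. If the local phase is unique the force has the Vignale-Kohn form, in the superfluid as well as in the normal state.

The single-phase condition is a hypothesis of Theorem 2, and we have not verified it for any particular potential. Theorem 1 does not need it. Both theorems concern fixed times or fixed complex frequencies, and so do not describe the lowest trap modes, whose frequencies are of order $\varepsilon$. Gauge-breaking sources, hard cores and the Coulomb interaction lie outside the present proof.
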